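# A short proof of the sharp almost diagonal theorem for matrix-weighted Besov-type and Triebel–Lizorkin-type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu, Hytönen, Yang and Yuan found conditions, sharp in many cases, under which an almost diagonal matrix is bounded on the matrix-weighted sequence spaces $\dot b^{s,\tau}_{p,q}(W)$ and $\dot f^{s,\tau}_{p,q}(W)$. We give a short proof of their theorem for all parameters, including the critical and supercritical ones. The only results quoted are the Hardy–Littlewood maximal theorem and the reverse Hölder inequality for scalar weights. We dominate the matrix by products of two elementary operators, and we replace reducing operators by values of the weight at suitable points.

## 1. Introduction

### 1.1. The theorem

Let $\mathscr Q_j$ be the set of half-open dyadic cubes in $\mathbb R^n$ of side $2^{-j}$, and let $\mathscr Q=\bigcup_j\mathscr Q_j$. A cube $Q\in\mathscr Q$ has side $\ell(Q)=2^{-j_Q}$, lower corner $x_Q$ and $k$-th ancestor $Q^{(k)}$. For any cube, $\lambda Q$ is the concentric dilate, and
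$$\langle f\rangle_{a,Q}=|Q|^{-1/a}\|f\|_{L^a(Q)},\qquad 0<a\le\infty .$$

Fix $s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$ and $q\in(0,\infty]$. Define $\bar p$, $r$ and $p'$ by
$$\bar p=\min(1,p),\qquad r=\min(1,p,q),\qquad \frac1{\bar p}=\frac1p+\frac1{p'} .$$
Thus $p'=\infty$ when $p\le1$.

**Weights.** A matrix weight is a locally integrable function $W$ on $\mathbb R^n$ whose values are almost everywhere positive definite $m\times m$ matrices. We change it on a null set so that it is positive definite everywhere. Put
$$K(x,y)=\|W^{1/p}(x)W^{-1/p}(y)\|,\qquad\text{so that}\qquad 0<K(x,z)\le K(x,y)K(y,z).$$
For cubes $Q,S$ put
$$[W;Q,S]=\begin{cases}\dfrac1{|Q|}\displaystyle\int_Q\langle K(x,\cdot)\rangle_{p',S}^p\,dx,&p>1,\\[3mm] \operatorname*{ess\,sup}\limits_{y\in S}\ \langle K(\cdot,y)\rangle_{p,Q}^p,&p\le1.\end{cases}$$
Then $W\in A_p$ means that $[W]:=\sup_Q[W;Q,Q]<\infty$. The weight has *$A_p$-dimension* $d$ if $[W;Q,2^iQ]\le C_W2^{id}$ for all cubes $Q$ and all integers $i\ge0$.

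**Spaces.** Let $X=\ell^q(L^p)$ for type $b$ and $X=L^p(\ell^q)$ for type $f$. For a family $\phi=(\phi_Q)_{Q\in\mathscr Q}$ of nonnegative measurable functions on $\mathbb R^n$, put
$$\phi_j=\sum_{Q\in\mathscr Q_j}\phi_Q\mathbf 1_Q,\qquad \|\phi\|=\sup_{P\in\mathscr Q}|P|^{-\tau}\big\|(\phi_j\mathbf 1_P)_{j\ge j_P}\big\|_X .$$
Both $\|\cdot\|_X^r$ and $\|\cdot\|^r$ are monotone and countably subadditive. For $\dot a\in\{\dot b,\dot f\}$, the quasi-norm of $t=(t_Q)\subset\mathbb C^m$ in $\dot a^{s,\tau}_{p,q}(W)$ is $\|\phi\|$, where
$$\phi_Q(x)=\ell(Q)^{-s-n/2}\,|W^{1/p}(x)t_Q|.\tag{1}$$

**Matrices.** Put $\ell_{QR}=\max(\ell(Q),\ell(R))$ and $\delta_{QR}=\ell_{QR}+|x_Q-x_R|$. A scalar matrix $B=(b_{QR})$ is *$(D,E,F)$-almost diagonal* if $|b_{QR}|\le C_B\,b^{DEF}_{QR}$, where
$$b^{DEF}_{QR}=\Big(\frac{\ell_{QR}}{\delta_{QR}}\Big)^{D}\Big(\frac{\ell(Q)}{\ell_{QR}}\Big)^{E}\Big(\frac{\ell(R)}{\ell_{QR}}\Big)^{F}.$$

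**Thresholds.** Put
$$J_\tau=\begin{cases}n&\text{if }\tau>1/p\text{ or }(\tau,q)=(1/p,\infty),\\ n/\min(1,q)&\text{for type }f\text{ with }\tau=1/p,\ q<\infty,\\ n/r&\text{for type }f\text{ with }\tau<1/p,\\ n/\bar p&\text{in the remaining cases of type }b,\end{cases}$$
and
$$\kappa=n\Big(\tau-\frac1p\Big)_+,\qquad \alpha_0=\Big(n\tau-\frac{n-d}p\Big)_+,\qquad \beta_0=J_\tau-\kappa .$$

**Theorem 1** (Bu–Hytönen–Yang–Yuan [2, Theorem 13.1]). *Let $W\in A_p$ have $A_p$-dimension $d\in[0,n)$. Let $B$ be $(D,E,F)$-almost diagonal, with*
$$D>\alpha_0+\beta_0,\qquad E':=E-s-\frac n2>\alpha_0,\qquad F':=F+s+\frac n2>\beta_0.\tag{2}$$
*Then, for $t\in\dot a^{s,\tau}_{p,q}(W)$, every series $(Bt)_Q=\sum_Rb_{QR}t_R$ converges absolutely, and $B$ is bounded on $\dot a^{s,\tau}_{p,q}(W)$.*

In the notation of [2],
$$n\widehat\tau=\alpha_0,\qquad \widetilde s=s+\alpha_0,\qquad \widetilde J=J_\tau+\min(\alpha_0,d/p)=\alpha_0+\beta_0 .$$
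The last equality holds because $\alpha_0\le d/p$ when $\tau\le1/p$, and $\alpha_0=\kappa+d/p$ when $\tau\ge1/p$. So (2) is exactly the hypothesis $D>\widetilde J$, $E>\frac n2+\widetilde s$, $F>\widetilde J-\frac n2-\widetilde s$ of [2]. Theorem 1 is the final result of that paper, and it contains Theorems 5.1 and 12.1(i) there.

### 1.2. Earlier work

The unweighted theorem is due to Frazier and Jawerth [10] for the classical spaces, and Yang and Yuan [18] treated the index $\tau$. Roudenko [17] and Frazier and Roudenko [11, 12] treated matrix weights with $\tau=0$, under stronger conditions on $D,E,F$.

The proof of Theorem 1 in [2] occupies Sections 5, 6, 8, 10 and 12 of that paper. Besides shifted dyadic grids and $L^p(\ell^q)$ duality, it imports:

- reducing operators $A_Q$, a maximal estimate for $\|A_QW^{-1/p}\|$, and a sharp bound for $\|A_QA_R^{-1}\|$ [1, Lemmas 2.19 and 2.29];
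- two Carleson-type multiplier theorems of Nazarov and of Frazier and Roudenko [12, Theorem 3.7(ii) and Corollary 3.8];
- the identification of the critical and supercritical spaces with averaged $\dot f_{\infty,q}$ spaces [1, Corollary 4.18].

I know of no simpler proof of the full statement in the later literature. The matrix-weighted Fefferman–Stein inequality of Kakaroumpas and Soler i Gibert [15], proved by convex-set extrapolation, replaces one step of [2] when $1<p,q<\infty$. Cen and Lu [6] prove a related inequality by sparse domination, again for $p,q>1$. The extensions to $A_{p,\infty}$ weights [3, 5] use reducing operators.

The multi-parameter theory in [4] streamlines parts of the one-parameter theory. It builds on Carleson embeddings and a matrix-weighted maximal theorem, and it does not recover the full dependence on $d$. The operator-weighted theory in [14] avoids reducing operators, but it concerns $\tau=0$ and restricts $q$ for pointwise-weighted Triebel–Lizorkin spaces.

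### 1.3. What is new

The contribution of this paper is the proof, which uses none of the imported results listed above. It makes two main simplifications.

1. **Factorization.** The matrix is dominated by a sum of products $U_\mu V_\nu$. The operator $U_\mu$ only shifts the generation index. It accounts for $\alpha_0$ and is the only place where $d$ enters. The operator $V_\nu$ is local and accounts for $\beta_0$. No spatial tails remain to be estimated.
2. **Freezing at a point.** On each cube of a stopping family we replace $W$ by its value at one point. This reduces the Triebel–Lizorkin case to an easy unweighted inequality. A second application of the same lemma settles the critical case.

The bounds obtained do not depend on the matrix size $m$. Section 6, which is independent of the proof, recovers the cases in which [2] shows Theorem 1 to be sharp. It also covers $\dot f^{s,0}_{p,q}$ with $q<\min(1,p)$, which was left open there.

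Several ingredients are known. Inequality (3) is the computation in [2, Lemma 6.1]. Stopping on a local $\ell^q$ sum, and the device (6), go back to [10]. Fixing a matrix on each stopping cube appears, with reducing operators, in [13] and [6]. The duality estimate for sparse sums is standard; compare [16].

### 1.4. The two results quoted

Let $M_af(x)=\sup_{Q\ni x}\langle f\rangle_{a,Q}$, with the supremum over all cubes.

**(HL)** The Hardy–Littlewood theorem: $M_a$ is bounded on $L^\sigma$ for $0<a<\sigma<\infty$.

**(RH)** The reverse Hölder inequality [8]: let $1\le\rho<\infty$, and let $w$ be a scalar weight with $\langle w\rangle_{1,Q}\langle 1/w\rangle_{1/(\rho-1),Q}\le A$ for all cubes. Then $\langle w\rangle_{\gamma,Q}\le C\langle w\rangle_{1,Q}$ for all cubes, where $\gamma>1$ and $C$ depend only on $n,\rho,A$.

Implicit constants may depend on $n$, the exponents, $C_W$ and $C_B$. They never depend on cubes, sequences, $\mu$, $\nu$ or $m$.

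## 2. Factorization

Call a measurable function $f:\mathbb R^n\to[0,\infty)$ *admissible* if
$$f(x)\le K(x,y)f(y)\qquad\text{for all }x,y.$$
Call a family admissible if all its members are. The family (1) is admissible. Note that $\phi_Q$ is defined on all of $\mathbb R^n$, although $\|\phi\|$ involves only its values on $Q$.

For integers $\mu,\nu\ge0$ define
$$(U_\mu\phi)_Q=\phi_{Q^{(\mu)}},\qquad (V_\nu\phi)_S=\sum_{R\in\mathscr Q_{j_S+\nu},\ R\subset3S}\phi_R .$$
Finite sums of admissible functions are admissible, so both operators preserve admissibility.

**Proposition 2.** *For every admissible family $\phi$ and every $\varepsilon>0$,*
$$\|U_\mu\phi\|\lesssim(1+\mu)^{1/r}2^{\alpha_0\mu}\|\phi\|,\tag{U}$$
$$\|V_\nu\phi\|\lesssim_\varepsilon 2^{(\beta_0+\varepsilon)\nu}\|\phi\|.\tag{V}$$

*Proof of Theorem 1 from Proposition 2.* Let $\phi$ be the family (1), and put $\omega_{QR}=b^{DE'F'}_{QR}$. Then
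$$\ell(Q)^{-s-n/2}\sum_R|W^{1/p}b_{QR}t_R|\le C_B\sum_R\omega_{QR}\phi_R=:C_B(\omega\phi)_Q .$$

By (2), we can choose $\alpha\in(\alpha_0,E')$ and $\beta\in(\beta_0,F')$ with $\alpha+\beta\le D$. Given $Q$ and $R$, let $S\supset Q$ be the dyadic cube with $\delta_{QR}\le\ell(S)<2\delta_{QR}$. Then $\ell(R)\le\ell(S)$. Also $R\subset3S$, because every point of $R$ is at $\ell^\infty$-distance less than $\delta_{QR}$ from $x_Q\in S$. The three ratios defining $\omega_{QR}$ are at most $1$, so
$$\omega_{QR}\le\Big(\frac{\ell_{QR}}{\delta_{QR}}\Big)^{\alpha+\beta}\Big(\frac{\ell(Q)}{\ell_{QR}}\Big)^{\alpha}\Big(\frac{\ell(R)}{\ell_{QR}}\Big)^{\beta}\lesssim\Big(\frac{\ell(Q)}{\ell(S)}\Big)^{\alpha}\Big(\frac{\ell(R)}{\ell(S)}\Big)^{\beta}.$$
Consequently
$$\omega\phi\lesssim\sum_{\mu,\nu\ge0}2^{-\alpha\mu-\beta\nu}\,U_\mu V_\nu\phi .$$
Taking $\varepsilon<\beta-\beta_0$ in Proposition 2 gives
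$$\|\omega\phi\|^r\lesssim\sum_{\mu,\nu\ge0}(1+\mu)\,2^{-r(\alpha-\alpha_0)\mu}\,2^{-r(\beta-\beta_0-\varepsilon)\nu}\,\|\phi\|^r\lesssim\|\phi\|^r .$$
This is the required bound. It also shows that $(\omega\phi)_Q(x)<\infty$ for almost every $x\in Q$. Since $W(x)$ is invertible, $\sum_Rb_{QR}t_R$ converges absolutely. ∎

In proving Proposition 2 we may assume, by homogeneity, that $\|\phi\|\le1$.

## 3. Proof of (U)

For cubes $Q,S$ and a function $g\ge0$,
$$\frac1{|Q|}\int_Q\langle K(x,\cdot)g\rangle_{\bar p,S}^p\,dx\le[W;Q,S]\,\langle g\rangle_{p,S}^p .\tag{3}$$
This is Hölder's inequality if $p>1$, and Tonelli's theorem if $p\le1$.

Fix $P\in\mathscr Q$ and let $S=P^{(k)}$. Since $S\subset2^{k+1}P$ and these two cubes have comparable size, $[W;P,S]\lesssim2^{kd}$. Admissibility gives $\phi_S(x)\le\langle K(x,\cdot)\phi_S\rangle_{\bar p,S}$. Hence, by (3),
$$\|\phi_{S}\|_{L^p(P)}\lesssim2^{k(d-n)/p}\|\phi_S\|_{L^p(S)}\le2^{k(d-n)/p}|S|^\tau\le2^{k\alpha_0}|P|^\tau .$$

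Now $(U_\mu\phi)_j=\phi_{j-\mu}$. So the sequence $((U_\mu\phi)_j\mathbf 1_P)_{j\ge j_P}$ consists of $(\phi_j\mathbf 1_P)_{j\ge j_P}$ and the $\mu$ further terms $\phi_{P^{(k)}}\mathbf 1_P$, $1\le k\le\mu$. The $r$-th power of its quasi-norm in $X$ is therefore at most a constant times $(1+\mu)(2^{\mu\alpha_0}|P|^\tau)^r$. This proves (U). ∎

## 4. Three lemmas

The first lemma finds the points at which we freeze the weight.

**Lemma 3.** *There are an exponent $p_1>p$ and points $z_S$, $S\in\mathscr Q$, such that*
$$\langle K(\cdot,z_S)\rangle_{p_1,3S}\lesssim1,\qquad\langle K(z_S,\cdot)\rangle_{p',3S}\lesssim1 .\tag{4}$$

*Proof.* Let $f>0$ be admissible. Since $f(x)/f(y)\le K(x,y)$, every cube $T$ satisfies
$$\langle f\rangle_{p,T}\langle1/f\rangle_{p',T}\le[W]^{1/p}.$$
So (RH) applies to $w=f^p$, with $\rho=\max(1,p)$ and $A=[W]$. It gives an exponent $p_1>p$, independent of $f$, with $\langle f\rangle_{p_1,T}\langle1/f\rangle_{p',T}\lesssim1$. On the other hand, $\langle f\rangle_{\bar p,T}\langle1/f\rangle_{\bar p,T}\ge1$ by the Cauchy–Schwarz inequality. As $\bar p\le\min(p_1,p')$, it follows that
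$$\langle f\rangle_{p_1,T}\lesssim\langle f\rangle_{\bar p,T},\qquad\langle1/f\rangle_{p',T}\lesssim\langle1/f\rangle_{\bar p,T}.\tag{5}$$

Take $T=3S$. By (3) with $g=1$ and Jensen's inequality, the mean of $K^{\bar p}$ over $T\times T$ is at most $[W]^{\bar p/p}$. So some $z_S\in T$ satisfies
$$\langle K(\cdot,z_S)\rangle_{\bar p,T}^{\bar p}+\langle K(z_S,\cdot)\rangle_{\bar p,T}^{\bar p}\le2[W]^{\bar p/p}.$$
Since $K$ is submultiplicative, both $K(\cdot,z_S)$ and $1/K(z_S,\cdot)$ are admissible. Apply the first inequality in (5) to the former, and the second to the latter. ∎

For a family $\psi$ and a point $z$, let $\psi^z$ be the family of constant functions $\psi_Q(z)$. Thus $\psi_j^z=\sum_{Q\in\mathscr Q_j}\psi_Q(z)\mathbf 1_Q$. For $P\in\mathscr Q$ put
$$G_P\psi(x)=\big\|(\psi_j(x))_{j\ge j_P}\big\|_{\ell^q},\qquad x\in\mathbb R^n .$$
This function depends on $P$ only through $j_P$.

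**Lemma 4 (freezing).** *Let $\psi$ be admissible, $0<\sigma<\infty$ and $P\in\mathscr Q$. Put*
$$\lambda_S=\langle G_S\psi^{z_S}\rangle_{\sigma,S},\qquad\Lambda=\sup_{S\in\mathscr Q,\ S\subset P}\lambda_S\mathbf 1_S .$$
*Then $\|G_P\psi\|_{L^p(P)}\lesssim\|\Lambda\|_{L^p(P)}$.*

*Proof.* We may assume that $\lambda_S<\infty$ for all $S\subset P$. By Chebyshev's inequality, the set
$$\Omega_S=\{y\in S:G_S\psi^{z_S}(y)>2^{1/\sigma}\lambda_S\}$$
has measure at most $|S|/2$. Let $\mathcal S$ be the smallest family that contains $P$ and, with each $S$, the maximal dyadic cubes contained in $\Omega_S$. The sets $S\setminus\Omega_S$, $S\in\mathcal S$, are pairwise disjoint. Put
$$\mathcal T_S=\{R\in\mathscr Q:R\subset S,\ R\not\subset\Omega_S\}.$$
Every dyadic $R\subset P$ belongs to $\mathcal T_S$ for the smallest $S\in\mathcal S$ that contains it.

Fix $S$ and $x\in S$. Any finitely many cubes of $\mathcal T_S$ that contain $x$ are nested, so they share a point $y\in S\setminus\Omega_S$. Evaluating $G_S\psi^{z_S}$ at $y$, and taking the supremum over such finite collections, we get
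$$\big\|(\psi_R(z_S))_{R\in\mathcal T_S,\ R\ni x}\big\|_{\ell^q}\le2^{1/\sigma}\lambda_S .$$
Moreover $\psi_R(x)\le K(x,z_S)\psi_R(z_S)$. Fix $0<\theta<\min(p,q)$. Since $\|\cdot\|_{\ell^q}\le\|\cdot\|_{\ell^\theta}$, we obtain
$$G_P\psi(x)^\theta\lesssim\sum_{S\in\mathcal S}\lambda_S^\theta\,K(x,z_S)^\theta\,\mathbf 1_S(x),\qquad x\in P.$$

Let $h\ge0$ have norm $1$ in $L^{(p/\theta)'}$, and let $v=(p_1/\theta)'$, so that $v<(p/\theta)'$. By Hölder's inequality and (4),
$$\int_P(G_P\psi)^\theta h\lesssim\sum_{S\in\mathcal S}\lambda_S^\theta\langle h\rangle_{v,S}|S|\le2\sum_{S\in\mathcal S}\int_{S\setminus\Omega_S}\Lambda^\theta M_vh\le2\int_P\Lambda^\theta M_vh .$$
By Hölder's inequality and (HL), the last integral is at most a constant times $\|\Lambda\|_{L^p(P)}^\theta$. Take the supremum over $h$. ∎

The last lemma is the easy range of the unweighted Fefferman–Stein inequality [9]. We include its proof.

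**Lemma 5.** *Let $0<a<\sigma\le q$ with $\sigma<\infty$. Let $h_j\ge0$ and $H=\|(h_j)\|_{\ell^q}$. Then*
$$\big\|\,\|(M_ah_j)\|_{\ell^q}\big\|_{L^\sigma}\lesssim\|H\|_{L^\sigma}.$$

*Proof.* Assume $H\in L^\sigma$. If $q=\infty$, use $M_ah_j\le M_aH$ and (HL). Otherwise put $\eta=\sigma/q$ and $g_j=H(h_j/H)^{1/\eta}$, with $g_j=0$ where $H=0$. Then $\sum_jg_j^\sigma=H^\sigma$ and $h_j=g_j^\eta H^{1-\eta}$ almost everywhere. Hölder's inequality gives $M_ah_j\le(M_ag_j)^\eta(M_aH)^{1-\eta}$. Hence
$$\|(M_ah_j)\|_{\ell^q}^\sigma\le\Big(\sum_j(M_ag_j)^\sigma\Big)^{\eta}(M_aH)^{\sigma(1-\eta)}\le\sum_j(M_ag_j)^\sigma+(M_aH)^\sigma .$$
Integrate and apply (HL). ∎

## 5. Proof of (V)

Let $\|\phi\|\le1$, put $\psi=V_\nu\phi$, and fix $P\in\mathscr Q$. We use repeatedly that $3P$ is a union of $3^n$ cubes of $\mathscr Q_{j_P}$.

For $S\in\mathscr Q_j$, the $3^n2^{\nu n}$ cubes $R$ in the sum defining $\psi_S$ tile $3S$. So, for every point $z$ and $0<a\le1$,
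$$\psi_S(z)\le\Big(\sum_R\phi_R(z)^a\Big)^{1/a}=(3^n2^{\nu n})^{1/a}\langle\phi^z_{j+\nu}\rangle_{a,3S}.\tag{6}$$
By admissibility, for every $i$,
$$\phi_i^z\le K(z,\cdot)\,\phi_i .\tag{7}$$

### 5.1. Type $b$, with $\tau<1/p$, or with $\tau=1/p$ and $q<\infty$

Here $\beta_0=n/\bar p$. Use (6) with $a=\bar p$, then (7), and integrate in $z$ by means of (3) on the cube $3S$. This gives
$$\int_S\psi_S^p\lesssim2^{\nu\beta_0p}\,[W]\int_{3S}\phi_{j+\nu}^p .$$
For $j\ge j_P$, sum over $S\in\mathscr Q_j$ with $S\subset P$. The cubes $3S$ have bounded overlap, so
$$\|\psi_j\|_{L^p(P)}\lesssim2^{\nu\beta_0}[W]^{1/p}\|\phi_{j+\nu}\|_{L^p(3P)}.$$
Taking $\ell^q$ norms proves (V).

### 5.2. Either type with $\tau>1/p$, or type $b$ with $(\tau,q)=(1/p,\infty)$

Here $\beta_0=n-\kappa$, and $\langle\phi_R\rangle_{p,R}\le|R|^{\tau-1/p}=\ell(R)^\kappa$. By admissibility and Hölder's inequality,
$$\phi_R(z_S)\le\langle K(z_S,\cdot)\phi_R\rangle_{\bar p,R}\le\langle K(z_S,\cdot)\rangle_{p',R}\,\ell(R)^\kappa .$$
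The mean of $\langle K(z_S,\cdot)\rangle_{p',R}$ over the cubes $R$ tiling $3S$ is at most $\langle K(z_S,\cdot)\rangle_{p',3S}$. So the two bounds in (4) give
$$\langle\psi_S\rangle_{p,S}\le\langle K(\cdot,z_S)\rangle_{p,S}\,\psi_S(z_S)\lesssim2^{\nu(n-\kappa)}\ell(S)^\kappa .$$
Hence, for $j\ge j_P$,
$$\|\psi_j\|_{L^p(P)}\lesssim2^{\nu\beta_0}\,2^{-(j-j_P)\kappa}\,|P|^\tau .$$
If $\kappa>0$, sum the $r$-th powers over $j$. If $\kappa=0$, then $X=\ell^\infty(L^p)$, and we take the supremum over $j$. This proves (V).

### 5.3. Type $f$ with $\tau\le1/p$

Here $\beta_0=J_\tau\ge n/\min(1,q)$. Choose $0<a<\sigma<n/J_\tau$ with $n/a<\beta_0+\varepsilon$. By (6), on any dyadic cube $S$ we have
$$\psi_j^{z_S}\lesssim2^{\nu n/a}M_a\big(\mathbf 1_{3S}\,\phi^{z_S}_{j+\nu}\big),\qquad j\ge j_S.$$
So Lemma 5 bounds the numbers $\lambda_S$ of Lemma 4:
$$\lambda_S\lesssim2^{\nu n/a}\langle G_S\phi^{z_S}\rangle_{\sigma,3S}.\tag{8}$$
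By Lemma 4, it remains to show that
$$\|\Lambda\|_{L^p(P)}\lesssim2^{\nu n/a}|P|^\tau.\tag{9}$$

*Suppose that $\tau<1/p$ or $p\ge1$.* Then $J_\tau=n/r$, so $\sigma<\bar p$. The exponent $p_0$ defined by $1/\sigma=1/p_0+1/p'$ therefore satisfies $0<p_0<p$. For $S\subset P$, (7) gives $G_S\phi^{z_S}\le K(z_S,\cdot)G_P\phi$. By (8), Hölder's inequality and (4),
$$\lambda_S\lesssim2^{\nu n/a}\langle G_P\phi\rangle_{p_0,3S}.$$
Thus $\Lambda\lesssim2^{\nu n/a}M_{p_0}(\mathbf 1_{3P}G_P\phi)$, and (HL) gives (9).

*Suppose that $\tau=1/p$ and $p<1$.* Let $c$ be the family of constants $c_R=\operatorname{ess\,inf}_R\phi_R$. Since $\|\phi\|\le1$, we have $\langle G_Sc\rangle_{p,S}\le1$ for all $S\in\mathscr Q$. Constants are admissible for the identity weight. Apply Lemma 4 to $c$ with that weight, and with $(1,p)$ in place of $(p,\sigma)$. It gives
$$\langle G_Sc\rangle_{1,S}\lesssim1\qquad\text{for all }S\in\mathscr Q.$$
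Since $p'=\infty$, (4) says that $K(z_S,\cdot)\lesssim1$ almost everywhere on $3S$. By admissibility, $\phi_R(z_S)\lesssim c_R$ for $R\subset3S$. As $\sigma<1$, (8) now yields
$$\lambda_S\lesssim2^{\nu n/a}\langle G_Sc\rangle_{1,3S}\lesssim2^{\nu n/a},$$
and (9) follows.

This completes the proof of Proposition 2, and hence of Theorem 1. ∎

**Remark.** If $\tau=0$, replacing $P$ by $P^{(\mu)}$ shows that $\|U_\mu\phi\|\le\|\phi\|$, so the $A_p$-dimension is not needed. Sections 2 and 5.1 then bound the norm of $B$ on $\dot b^{s,0}_{p,q}(W)$ by $C[W]^{1/p}$, with $C$ independent of $W$. This is the quantitative bound of [2, Theorem 6.2].

## 6. Sharpness

The next proposition contains every case in which [2] shows Theorem 1 to be sharp; see Remarks 11.2 and 13.2 there.

**Proposition 6.** *Suppose that the conclusion of Theorem 1 holds for the matrix $(b^{DEF}_{QR})$. Then (2) holds in each of the following cases:*

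*(a) $\tau=0$ and $W=I$, for either type and all $p,q$;*

*(b) $W(x)=|x|^{-d}I$, $J_\tau=n$, and either $\tau>1/p$, or $\tau=1/p$ and $q>1$.*

The weight in (b) is the example of $A_p$-dimension $d$ used in [2].

*Proof.* We test on $t_R=\ell(R)^{s+n/2}u_R\,e$, where $u_R\ge0$ and $e$ is a fixed unit vector. Write $\|u\|$ for the quasi-norm of $t$. The matrix acts on $u$ as $\omega=(b^{DE'F'}_{QR})$. Let $Q_0=[0,1)^n$.

**(b)** Here $\alpha_0=\kappa+d/p$ and $\beta_0=n-\kappa$. Take
$$u_R=(1+|j_R|)^{-1}\,\ell(R)^\kappa\,(\ell(R)+|x_R|)^{d/p}.$$
For $R\subset P$ we have $\ell(R)+|x_R|\lesssim\ell(P)+|x_P|$. Also $\int_P|x|^{-d}dx\lesssim|P|(\ell(P)+|x_P|)^{-d}$. So, for either type,
$$\|u\|\lesssim\sup_{i\in\mathbb Z}\Big\|\big((1+|j|)^{-1}2^{-(j-i)\kappa}\big)_{j\ge i}\Big\|_{\ell^q}<\infty .$$
Hence $\sum_R\omega_{Q_0R}u_R<\infty$. Restrict this sum in turn to $\mathscr Q_0$, to the ancestors of $Q_0$, and to the dyadic subcubes of $[1,2)^n$. We find that the three series
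$$\sum_{k\in\mathbb Z^n}(1+|k|)^{d/p-D},\qquad\sum_{k\ge0}\frac{2^{k(\alpha_0-E')}}{1+k},\qquad\sum_{k\ge0}\frac{2^{k(\beta_0-F')}}{1+k}$$
converge. This is (2).

**(a)** We must show that $E'>0$ and $D,F'>J_0$. We use only cubes in $[0,\infty)^n$. For sequences supported on these cubes, $\|u\|=\|(u_j)_{j\in\mathbb Z}\|_X$. Implicit constants below are independent of the integers $N,L\ge1$.

*Step 1: $E'>0$ and $D,F'>n$.* Let $u_R=1$ if $R\subset Q_0$ and $j_R<3N$, and let $u_R=0$ otherwise. Then $\|u\|=(3N)^{1/q}$. Let $Q\subset Q_0$ with $N\le j_Q<2N$. Summing over the cubes of the same size as $Q$, over its ancestors and over its descendants gives
$$(\omega u)_Q\gtrsim\Sigma_N:=\sum_{k=0}^{N-1}\big(2^{k(n-D)}+2^{-kE'}+2^{k(n-F')}\big).$$
So $\|\omega u\|\gtrsim N^{1/q}\Sigma_N$. Therefore $\Sigma_N$ is bounded in $N$, which proves the claim.

*Step 2: $D,F'>n/p$.* If $u$ is supported on $Q_0$ alone, then generation $0$ of $\omega u$ forces $Dp>n$.

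Next let $u_R=|R|^{-1/p}$ for $R=Q_0^{(k)}$, $0\le k<2N$, and let $u_R=0$ otherwise. Let $u'$ be the part of $u$ with $k\ge N$. By dilation, $\|u-u'\|=\|u'\|$, so $\|u\|\lesssim\|u'\|$. Also
$$\omega u\ge u'\sum_{k=0}^{N-1}2^{k(n/p-F')}.$$
These sums are therefore bounded in $N$, and $F'>n/p$.

*Step 3: $D,F'>n/q$ for type $f$ with $q<p$.* We use independence across scales, in the spirit of Christ and Seeger [7]. Mark a cube $R\subset Q_0$ if $j_R\in\{L,2L,\dots,NL\}$ and $x_R=x_{R^{(L)}}$. Let $u$ be the indicator of the marked cubes.

The functions $u_L,u_{2L},\dots,u_{NL}$ on $Q_0$ depend on disjoint blocks of binary digits. They are thus independent indicators, each of mean $2^{-nL}$. By the law of large numbers and bounded convergence,
$$N^{-1}\|u\|^q=\Big\|\frac1N\sum_{i=1}^Nu_{iL}\Big\|_{L^{p/q}(Q_0)}\longrightarrow2^{-nL}\qquad(N\to\infty).$$

To a marked cube $R$, assign the cubes $R^{(k)}$, $0\le k<L$, and the subcubes of $R^{(L)}$ of side $\ell(R)$. No cube is assigned to two different marked cubes. If $Q$ is assigned to $R$, use $(\omega u)_Q\ge\omega_{QR}$. The measures of the marked cubes sum to $N2^{-nL}$, so Jensen's inequality gives
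$$\|\omega u\|^q\ge\sum_{Q\subset Q_0}|Q|(\omega u)_Q^q\gtrsim N2^{-nL}\sum_{k=0}^{L-1}\big(2^{k(n-Dq)}+2^{k(n-F'q)}\big).$$
Letting $N\to\infty$ shows that the last sum is bounded uniformly in $L$. Hence $D,F'>n/q$. ∎

## References

1. F. Bu, T. Hytönen, D. Yang, W. Yuan, *Matrix-weighted Besov-type and Triebel–Lizorkin-type spaces I: $A_p$-dimensions of matrix weights and $\varphi$-transform characterizations*, arXiv:2304.00292. Numbering as quoted in [2].
2. F. Bu, T. Hytönen, D. Yang, W. Yuan, *Matrix-weighted Besov-type and Triebel–Lizorkin-type spaces II: Sharp boundedness of almost diagonal operators*, arXiv:2312.13548. Numbering follows the version dated August 19, 2024.
3. F. Bu, T. Hytönen, D. Yang, W. Yuan, *Besov–Triebel–Lizorkin-type spaces with matrix $A_\infty$ weights*, Sci. China Math. 69 (2026), 383–460.
4. F. Bu, Y. Chen, T. Hytönen, D. Yang, W. Yuan, *Real-variable theory of matrix-weighted multi-parameter Besov–Triebel–Lizorkin-type spaces*, arXiv:2603.25137.
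5. F. Bu, D. Yang, W. Yuan, M. Zhang, *Matrix-weighted Besov–Triebel–Lizorkin spaces of optimal scale: real-variable characterizations, invariance on integrable index, and Sobolev-type embedding*, J. Differential Equations 463 (2026); arXiv:2505.02136.
6. X. Cen, P. Lu, *Sharp Fefferman–Stein inequalities for matrix reducing maximal operators*, arXiv:2611.39537.
7. M. Christ, A. Seeger, *Necessary conditions for vector-valued operator inequalities in harmonic analysis*, arXiv:math/0504030.
8. R. R. Coifman, C. Fefferman, *Weighted norm inequalities for maximal functions and singular integrals*, Studia Math. 51 (1974), 241–250.
9. C. Fefferman, E. M. Stein, *Some maximal inequalities*, Amer. J. Math. 93 (1971), 107–115.
10. M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.
11. M. Frazier, S. Roudenko, *Matrix-weighted Besov spaces and conditions of $A_p$ type for $0<p\le1$*, Indiana Univ. Math. J. 53 (2004), 1225–1254.
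12. M. Frazier, S. Roudenko, *Littlewood–Paley theory for matrix-weighted function spaces*, Math. Ann. 380 (2021), 487–537.
13. M. Goldberg, *Matrix $A_p$ weights via maximal functions*, Pacific J. Math. 211 (2003), 201–220.
14. T. Hytönen, Y. Li, D. Yang, W. Yuan, *Real-variable theory of function spaces with operator-valued $A_p$ weights in Banach spaces*, arXiv:2604.18303.
15. S. Kakaroumpas, O. Soler i Gibert, *Vector valued estimates for matrix weighted maximal operators and product BMO*, arXiv:2407.16776.
16. A. K. Lerner, *A simple proof of the $A_2$ conjecture*, Int. Math. Res. Not. (2013), 3159–3170.
17. S. Roudenko, *Matrix-weighted Besov spaces*, Trans. Amer. Math. Soc. 355 (2003), 273–314.
18. D. Yang, W. Yuan, *New Besov-type spaces and Triebel–Lizorkin-type spaces including $Q$ spaces*, Math. Z. 265 (2010), 451–480.
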